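\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\git}{/\!/}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
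\newtheorem*{theostar}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Invariant distributions and Gelfand pairs modulo almost every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplicity one theorems for $p$-adic groups are usually deduced from a symmetry of invariant distributions, and they can fail for coefficients of characteristic $\ell\neq p$. We prove that when a reductive group over a $p$-adic field acts on a smooth affine variety, the coinvariants of the integer-valued test functions become free after inverting finitely many primes. It follows that every reductive Gelfand--Kazhdan pair and every dualizing involution keeps its property modulo all but finitely many $\ell$, for representations of all depths at once. The proof is a descent for the Weil representation along symplectic slices.
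\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite extension $F$ of $\Q_p$. Our aim is to show that identities among complex invariant distributions over $F$ survive reduction modulo all but finitely many primes. Consider a reductive $F$-group $\bH$, possibly disconnected, acting on a smooth affine $F$-variety $\bX$, and write $H$ and $X$ for their sets of $F$-points. For a commutative ring $R$, let $\Cc(X,R)$ be the module of locally constant compactly supported functions $X\to R$. The $H$-invariant $R$-valued distributions are the linear forms on the module of coinvariants $\Cc(X,R)_H$. Our main result is:

\begin{theorem}\label{T:free}
There is a positive multiple $N$ of $p$ such that $\Cc(X,\Z[1/N])_H$ is a free $\Z[1/N]$-module. In particular, for $\ell\nmid N$, every $H$-invariant distribution with values in $\overline{\mathbb F}_\ell$ is the reduction of one with values in $\overline{\Z}_\ell$.
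\end{theorem}

It has the following consequence for smooth representations, where $\pi^\vee$ is the contragredient of $\pi$.

\begin{theorem}\label{T:transfer}
Let $\bG$ be a connected reductive $F$-group and $\bH$ a reductive subgroup. There is a positive multiple $N$ of $p$ such that the following hold for every algebraically closed field $R$ of characteristic $\ell\nmid N$.
\begin{enumerate}[(a)]
\item Suppose that a continuous anti-involution $\sigma$ of $G$ fixes every complex $H$-bi-invariant distribution on $G$. Then it fixes every $R$-valued one, and every irreducible smooth $R$-representation $\pi$ of $G$ satisfies
\[
\dim\Hom_H(\pi,R)\cdot\dim\Hom_H(\pi^\vee,R)\leq1.
\]
\item Suppose that a continuous involution $\theta$ of $G$ satisfies $\pi\circ\theta\simeq\pi^\vee$ for all irreducible smooth complex representations $\pi$. Then the same is true over $R$.
\item If both hypotheses hold and $\theta(H)=H$, then $\dim\Hom_H(\pi,R)\leq1$ for every irreducible smooth $R$-representation $\pi$ of $G$.
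\end{enumerate}
\end{theorem}

The hypothesis of (a) is the Gelfand--Kazhdan property \cite{GK}, the standard source of multiplicity one theorems. For instance, (c) applies to the pairs $(\GL_{n+1}\times\GL_n,\GL_n)$ and $(\mathrm U_{n+1}\times\mathrm U_n,\mathrm U_n)$ by \cite{AGRS} and \cite[Chap.~4]{MVW}, and to $(\GL_{a+b},\GL_a\times\GL_b)$ by \cite{JR}. Only the complex statement is used, so the theorem applies however that statement was proved. Some primes other than $p$ must be excluded: S\'echerre and Venketasubramanian \cite{SV} found irreducible representations of $\GL_n(F)$ with two independent $\GL_{n-1}(F)$-invariant forms when the residue cardinality is $1$ modulo $\ell$.

Vign\'eras \cite{Vig02} formulated the principle that a property of complex representations usually remains true modulo $\ell$ outside a finite set of primes. As far as we know, this had not been established in general for the Gelfand--Kazhdan property. The difficulty is that $\Cc(X,\Z[1/p])_H$ is usually far from finitely generated, so new primes could appear in its torsion as the level of the test functions grows. For general algebraic actions this does happen: in Section~\ref{S:example} we give an action for which all but finitely many primes occur.

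The usual tool for reductive actions is Harish-Chandra descent, which Aizenbud and Gourevitch state as follows for complex distributions.

\begin{theostar}[{\cite[Theorem 3.1.1]{AG}}]
Let $\chi$ be a character of $H$. Suppose that, for each $x\in X$ with closed orbit, the normal space to the orbit at $x$ carries no nonzero $(H_x,\chi)$-equivariant distribution. Then $X$ carries no nonzero $(H,\chi)$-equivariant distribution.
\end{theostar}

This method reduces our problem to a linear representation $V$, and by induction to a neighbourhood of its null cone. There it stops, since the null cone contains infinitely many orbits in general. We therefore regard $\Cc(V)$ as the Weil representation attached to $V\oplus V^*$, and descend at the closed orbits of $V\oplus V^*$. In that space the neighbourhood of the null cone contributes only a finitely generated module.

The paper is arranged as follows. Section~1 introduces Weil modules, that is, Weil representations restricted to a reductive group, with coefficients in a noetherian ring $A\subset\C$. Section~2 carries out the descent and proves the statement on which everything rests:

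\begin{proposition}\label{P:key}
Let $\omega$ be a Weil module over $A$ for a reductive group $\bH$. Then $\omega_H$ is a direct summand of a direct sum of copies of one finitely generated $A$-module.
\end{proposition}

In Section~3 we deduce the two theorems. Several of the ideas have well-known origins. The use of Luna slices for invariant distributions comes from \cite{RR,AG}. The decomposition of a Weil representation along lattice cosets is the lattice model, used in the work of Howe and Waldspurger on Howe duality \cite{MVW,Wal}. Our shortening arguments follow the pattern of Howe's finiteness theorem \cite{Howe} and of the theory of depth \cite{MP}. The local geometry is that of symplectic slices \cite{GS,Los}. For anisotropic tori, the Weil representation is related to symplectic reduction in \cite{MT}.

Earlier modular results concern particular classes of groups or actions. Zhang \cite{Zha} studies the transfer of the Gelfand property for finite and profinite groups. S\'echerre \cite{Sec} treats the Galois pair for $\GL_n$. Trias \cite{Tri} obtains the MVW involution of classical groups by an orbit-by-orbit analysis of distributions, and Droschl \cite{Dro} lifts irreducible representations of classical groups at banal primes. The conjugation action is studied through the cocenter in \cite{CH,He}. Such results often come with an explicit range of $\ell$. Our integer $N$ is not explicit, and our proof does not cover non-reductive subgroups or fields $F$ of positive characteristic.

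\section*{Notation and assumptions}

The prime $p$ is arbitrary. We write $\fo$ for the ring of integers of $F$, $\varpi$ for a uniformizer and $q$ for the residue cardinality, so that $|\varpi|=q^{-1}$. Varieties and algebraic groups are defined over $F$ and written in boldface, and the corresponding italic letters denote their $F$-points. Reductive groups may be disconnected; their groups of points are unimodular. A \emph{lattice} in a finite-dimensional $F$-space $V$ is a compact open $\fo$-submodule. A \emph{norm} on $V$ is the supremum norm of some basis, so its nonzero values lie in $q^\Z$. We put $V_{\leq r}=\{v:|v|\leq r\}$.

Let $A_0\subset\C$ be the ring generated by $1/p$ and the roots of unity of $p$-power order. It is free over $\Z[1/p]$. It is also noetherian, because each nonzero ideal contains a nonzero integer and $A_0/\ell A_0$ is a finite product of fields for each prime $\ell\neq p$. Throughout, $A$ is a noetherian subring of $\C$ containing $A_0$, and $\psi:F\to A_0^\times$ is a nontrivial smooth character. If $\psi(a)\neq1$, then $1-\psi(a)$ is a unit in $A$. Hence a vector on which some group element acts by such a scalar $\psi(a)$ is zero in the coinvariants.

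We call an $A$-module \emph{bounded} if it is isomorphic to a direct summand of a direct sum of copies of one finitely generated $A$-module. If each member of a family of modules is a direct summand of one of finitely many bounded modules, then the direct sum of the family is bounded.

\section{Slices and cells}

This section collects the facts we need about reductive actions, and then attaches submodules of a Weil representation to subsets of the underlying symplectic space.

\subsection{Review of Luna slices}

Let a reductive group $\bH$ act on a smooth affine variety $\bX$. A point $x\in X$ is \emph{semisimple} if its $\bH$-orbit is Zariski closed. Its stabilizer $\bS_x$ is then reductive and acts on the normal space $V_x$ to the orbit at $x$.

\begin{lem}\label{L:luna}\quad
\begin{enumerate}[(a)]
\item The closure of every $H$-orbit in $X$ contains a semisimple point.
\item Let $x$ be semisimple and $\bS=\bS_x$. There are an $S$-stable open and closed neighbourhood $U$ of $0$ in $V_x$ and an $S$-equivariant map $j:U\to X$ with $j(0)=x$, such that $(h,u)\mapsto hj(u)$ is a homeomorphism from $H\times_SU$ onto an open and closed subset of $X$. If $\bX$ is a linear representation and $V_x$ is realized as an $\bS$-stable complement of $\operatorname{Lie}(\bH)x$, one can take $j(u)=x+u$.
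\item As $x$ runs over the semisimple points, there are finitely many pairs $(\bS_x,V_x)$, up to $H$-conjugacy and isomorphism of representations.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), see \cite[\S2]{RR} and \cite[\S2.3]{AG}.

For (b) we use Luna's theorem \cite{Lun}, in the form over $F$ found in \cite[Appendix A]{AG}. It gives an affine $\bS$-stable locally closed subvariety $\bY\ni x$ and an equivariant morphism $\bY\to V_x$ sending $x$ to $0$, such that $\bH\times^{\bS}\bY\to\bX$ and $\bY\to V_x$ are base changes of \'etale morphisms
\[
\bY\git\bS\longrightarrow\bX\git\bH\qquad\text{and}\qquad\bY\git\bS\longrightarrow V_x\git\bS.
\]
In the linear case $\bY$ is open in $x+V_x$. \'Etale morphisms are local homeomorphisms on $F$-points, so we can choose a compact open neighbourhood $O$ of the image of $x$ in $(\bY\git\bS)(F)$ on which both are injective. The two images of $O$ are compact and open. Their preimages $U\subset V_x$ and $X'\subset X$ are therefore open and closed. They are identified with the parts of $Y$ and of $(\bH\times^{\bS}\bY)(F)$ lying over $O$. Finally, $H\times_SU$ is the part of $X'$ lying over the open and closed subset $H/S$ of $(\bH/\bS)(F)$.

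For (c), the groups $\bS_x$ fall into finitely many conjugacy classes over $\overline F$ by \cite{Lun}. The $F$-subgroups in the class of a given $\bS$ are parametrized by the $F$-points of $\bH/N_{\bH}(\bS)$, and these form finitely many $H$-orbits \cite[\S6]{BS}. For fixed $\bS$, the isotypic components of the tangent bundle of $\bX$ along the variety $\bX^{\bS}$ have locally constant rank. So finitely many representations $V_x$ occur.
\end{proof}

\subsection{Shortening vectors}\label{S:short}

Let $V$ be a representation of $\bH$ with a norm. Choose homogeneous generators $f_i$ of the algebra of invariants, of degrees $d_i>0$, scaled so that $|f_i(v)|\leq|v|^{d_i}$. Put
\[
\|v\|=\max_i|f_i(v)|^{1/d_i},
\]
with $\|v\|=0$ if there are no such generators. This function is continuous and $H$-invariant, and it is locally constant where it is nonzero. We have $\|av\|=|a|\,\|v\|$ and $\|v\|\leq|v|$. For $r>0$ the set $\{v:\|v\|\leq r\}$ is open and closed.

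\begin{lem}\label{L:short}
There are a power $\kappa\geq1$ of $q$ and a compact set $E\subset H$ with the following properties.
\begin{enumerate}[(a)]
\item If $r>0$ and $\|v\|\leq r$, then $|hv|\leq\kappa r$ for some $h\in H$.
\item For every $h\in H$ there is $e\in E$ such that
\[
|ev|\leq\max(\kappa|hv|,\,q^{-1}|v|)\qquad\text{for all }v\in V.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The unit vectors $v$ such that $|hv|<1$ for some $h$ form an open subset of the unit sphere. The only semisimple point with $\|v\|=0$ is $0$, so by Lemma~\ref{L:luna}(a) this subset contains all unit vectors with $\|v\|=0$. By compactness, $\|v\|\geq\kappa^{-1}$ on its complement in the sphere, for some $\kappa$. By homogeneity, every $v$ with $|v|>\kappa\|v\|$ can be made strictly shorter by an element of $H$. We repeat this until $|v|\leq\kappa r$.

(b) The Cartan decomposition \cite[4.4.3]{BT} gives $H=KTK$, where $K$ is a compact subset and $T$ is the group of points of a maximal split torus. Let $|\cdot|'$ be the norm of a basis of weight vectors, and let $m\geq0$ be an integer. For $a\in T$, consider the tuple
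\[
\big(\max(\log_q|\lambda(a)|,-m)\big)_\lambda
\]
indexed by the weights $\lambda$ of $V$. These integer tuples are bounded below, so by Dickson's lemma only finitely many of them are minimal for the coordinatewise order. Hence there is a finite set $T_m\subset T$ such that each $a\in T$ admits $a'\in T_m$ with $|\lambda(a')|\leq\max(|\lambda(a)|,q^{-m})$ for all $\lambda$. For $h=k_1ak_2$, put $e=a'k_2$. Then
\[
|ev|'\leq\max(|k_1^{-1}hv|',\,q^{-m}|k_2v|').
\]
Thus $|ev|\leq c\max(|hv|,q^{-m}|v|)$ with $c$ independent of $m$, $h$ and $v$. Take $q^m\geq qc$, $\kappa\geq c$ and $E=T_mK$.
\end{proof}

We call $e$ a \emph{step towards} $h$. We also fix a power $\beta\geq1$ of $q$ that bounds the operator norms of all elements of $E\cup E^{-1}$.

\subsection{Weil modules}

Let $(W,\langle\ ,\ \rangle)$ be a symplectic $F$-space, possibly zero. A polarization $W=V\oplus V^*$ gives the Schr\"odinger module $\omega=\Cc(V,A)$, with operators $\rho(w)$ satisfying
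\[
\rho(v)\rho(w)=\psi(\tfrac12\langle v,w\rangle)\,\rho(v+w).
\]
These operators are unitary for the inner product of $L^2(V)$. Up to isomorphism, $(\omega,\rho)$ is independent of the polarization. Indeed, the usual intertwining operators \cite[Chap.~2]{MVW} are composed of linear substitutions, multiplications by $\psi$ of a quadratic form, and partial Fourier transforms, all of which are defined and invertible over $A_0$.

\begin{defi}
A \emph{Weil module} for $\bH$ is the Schr\"odinger module $\omega$ of a symplectic representation $W$ of $\bH$, together with a smooth $A$-linear action of $H$ such that $h\rho(w)h^{-1}=\rho(hw)$.
\end{defi}

For every representation $V$ of $\bH$, the module $\Cc(V,A)$ with its natural action is a Weil module. Tensor products of Weil modules, and their restrictions to reductive subgroups, are again Weil modules.

\begin{lem}\label{L:mixed}
Let $\omega$ be a Weil module for $\bS$. Suppose that $W=I\oplus W_0\oplus J$ with $\bS$-stable summands, where $I$ and $J$ are isotropic and $W_0=(I\oplus J)^\perp$. Then there are a Weil module $(\omega_0,\rho_0)$ for $\bS$ attached to $W_0$ and an identification $\omega=\Cc(I,\omega_0)$ under which
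\begin{align*}
(\rho(v')f)(v)&=f(v+v'),&(\rho(y)f)(v)&=\psi(\langle v,y\rangle)f(v),\\
(\rho(u)f)(v)&=\rho_0(u)f(v),&(sf)(v)&=s\,f(s^{-1}v)
\end{align*}
for $v,v'\in I$, $y\in J$, $u\in W_0$ and $s\in S$.
\end{lem}

\begin{proof}
The first three formulas hold for a polarization adapted to the decomposition. The kernel of $f\mapsto f(0)$ is spanned by the vectors $\rho(y)f-f$ with $y\in J$, so it is $S$-stable. This defines a smooth action of $S$ on $\omega_0$, compatible with $\rho_0$. The last formula follows from $f(v)=(\rho(v)f)(0)$.
\end{proof}

\subsection{Cells}

Let $\omega$ be a Weil module for $\bH$. For a lattice $M\subset W$, put $M^\perp=\{v:\psi(\langle v,M\rangle)=1\}$. We call $M$ \emph{large} if $\psi(\frac12\langle v,v'\rangle)=1$ for all $v,v'\in M^\perp$. In that case $M^\perp\subset M$, and $\rho$ is a smooth representation of the abelian pro-$p$ group $M^\perp$. Every lattice becomes large after rescaling.

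\begin{defi}
A \emph{cell} is a coset $C=w+M$ of a large lattice. We put
\[
\omega(C)=\{f\in\omega:\rho(v)f=\psi(\langle v,w\rangle)f\text{ for all }v\in M^\perp\}.
\]
For a subset $\Omega\subset W$, we let $\omega[\Omega]$ be the sum of the $\omega(C)$ over all cells $C\subset\Omega$.
\end{defi}

\begin{lem}\label{L:cells}
Let $C$ be a cell and $M'$ a large lattice.
\begin{enumerate}[(a)]
\item We have $\omega=\bigoplus_{C'\in W/M'}\omega(C')$, and $\omega(C)$ is finitely generated over $A$.
\item We have $h\omega(C)=\omega(hC)$ for $h\in H$, and $\rho(w)\omega(C)=\omega(w+C)$ for $w\in W$.
\item The module $\omega(C)$ lies in the sum of the $\omega(C')$ over the cosets $C'$ of $M'$ that meet $C$.
\item If the sets $\Omega_i$ are pairwise disjoint, the sum of the $\omega[\Omega_i]$ is direct.
\end{enumerate}
\end{lem}

\begin{proof}
The decomposition in (a) is the decomposition into eigenspaces for $M'^\perp$. The functions in $\omega(C)$ are supported in a fixed compact set and are invariant under a fixed lattice, which gives finite generation. Part (b) follows from the commutation relations.

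For (c), write $C=w+M$ and $C'=w'+M'$. The projector onto $\omega(C')$ commutes with $\rho(M^\perp\cap M'^\perp)$. If it is nonzero on $\omega(C)$, then $w$ and $w'$ define the same character of $M^\perp\cap M'^\perp=(M+M')^\perp$. Hence $w-w'\in M+M'$, that is, $C$ meets $C'$.

The decomposition in (a) is orthogonal in $L^2(V)$. By (c), the modules attached to any two disjoint cells are then orthogonal, and (d) follows.
\end{proof}

Fix a norm on $W$ whose unit ball $L$ is large, and write $\omega(w)=\omega(w+L)$. By (b) and (c),
\begin{equation}\label{E:step}
h\,\omega(w)\subset\sum_{w'\in w+L}\omega(hw')\qquad(h\in H).
\end{equation}
We use the notation of Section~\ref{S:short} for the action of $\bH$ on $W$.

\begin{lem}\label{L:generate}
There is $r_0\geq1$ such that $\omega$ is generated over $H$ by those $\omega(w)$ for which
\begin{itemize}
\item either $|w|\leq r_0$,
\item or $|w|\leq\kappa^2\|w\|$ and $\|\cdot\|$ is constant on $w+L$.
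\end{itemize}
Consequently, if $r\geq r_0$ and $B=\{w:\|w\|\leq r\}$, then $\omega=\omega[B]\oplus\omega[W\setminus B]$ as $H$-modules.
\end{lem}

\begin{proof}
Suppose that $|w|>\max(\beta,\kappa^2\|w\|)$. Choose $r>0$ with $\|w\|\leq r<\kappa^{-2}|w|$, an element $h$ with $|hw|\leq\kappa r$, and a step $e$ towards $h$. Then $|ew|<|w|$, so $|ew'|\leq\max(|ew|,\beta)<|w|$ for all $w'\in w+L$. By \eqref{E:step} and induction on $|w|$, the $\omega(w)$ with $|w|\leq\max(\beta,\kappa^2\|w\|)$ generate $\omega$.

The function $\|\cdot\|$ is locally constant on the compact open set $\{|w|=1,\ \|w\|\geq\kappa^{-2}\}$. By homogeneity it is constant on $w+L$ whenever $|w|\leq\kappa^2\|w\|$ and $|w|$ is large enough. This gives $r_0$. For $r\geq r_0$, each generating cell lies in $B$ or in its complement, so the last assertion follows from Lemma~\ref{L:cells}(d).
\end{proof}

We shall often use the following remark: if $D\subset W$ is compact and open and $M$ is a lattice, then $tD$ is a union of cosets of $M$ for all $t\in F$ with $|t|$ large enough.

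\section{Descent for Weil modules}

The object of this section is Proposition~\ref{P:key}. We first compare the part of a Weil module lying far out in the direction of a semisimple point with a Weil module for the stabilizer of that point. We then argue by induction on the group.

\subsection{The descent statement}

Let $\omega$ be a Weil module for $\bH$. Let $w_0\in W$ be semisimple, with stabilizer $\bS$. Write $\fh$ and $\fs$ for the Lie algebras.

\begin{prop}\label{P:descent}
There are a compact open neighbourhood $D$ of $w_0$ and a Weil module $\omega_0$ for $\bS$ with the following property. For $t\in F^\times$, let $\omega^t$ be the $H$-submodule generated by the $\omega(w)$ with $w\in tD$. If $|t|$ is large enough, the natural map $(\omega^t)_H\to\omega_H$ factors through $(\omega_0)_S$.
\end{prop}

The point is that $\omega_0$ does not depend on $t$. By Lemma~\ref{L:cells}(c) and the remark above, any two choices of $L$ give the same $\omega^t$ for large $|t|$. We are therefore free to choose the norm in the proof.

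We begin with the action of elements very close to the identity. Fix a norm on $\fh$. For $Y\in\fh$, the bilinear form $\langle Yw,w'\rangle$ is symmetric.

\begin{lem}\label{L:small}
Let $c>0$. If $|t|$ is large enough, then for $|w|\leq c|t|$, $|Y|\leq c|t|^{-1}$ and $f\in\omega(w)$ we have
\[
\exp(Y)f=\psi(-\tfrac12\langle Yw,w\rangle)\,\rho(Yw)f.
\]
\end{lem}

\begin{proof}
For large $|t|$, the element $k=\exp Y$ fixes the finitely generated module $\omega(0)$ pointwise. Since $\rho(-w)f\in\omega(0)$, we get
\[
kf=\rho(kw)\rho(-w)f=\psi(-\tfrac12\langle kw,w\rangle)\,\rho(kw-w)f.
\]
Write $kw-w=Yw+d$, so that $d=\frac12Y^2w+O(|t|^{-2})$. We have $\langle Y^2w,w\rangle=-\langle Yw,Yw\rangle=0$. Hence $d$, $\langle d,w\rangle$ and $\langle Yw,d\rangle$ are all $O(|t|^{-1})$. For large $|t|$ we therefore have $\rho(kw-w)=\rho(Yw)\rho(d)$, $\rho(d)f=\psi(\langle d,w\rangle)f=f$, and $\psi(-\frac12\langle d,w\rangle)=1$.
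\end{proof}

\begin{lem}\label{L:moment}
Proposition~\ref{P:descent} holds if $\langle Y_0w_0,w_0\rangle\neq0$ for some $Y_0\in\fh$.
\end{lem}

\begin{proof}
Choose $D$ on which $\langle Y_0w,w\rangle$ does not vanish, and $a\in F$ with $\psi(a/2)\neq1$. For $w\in tD$, put $Y=aY_0/\langle Y_0w,w\rangle$. Then $Y=O(|t|^{-2})$, so $Yw\in L^\perp$ for large $|t|$. By Lemma~\ref{L:small}, $\exp Y$ acts on $\omega(w)$ by $\psi(-a/2)\psi(a)=\psi(a/2)$. Thus the map $(\omega^t)_H\to\omega_H$ is zero, and any $\omega_0$ will do.
\end{proof}

\subsection{The symplectic slice}\label{S:slice}

From here to the end of Section~\ref{S:maps}, we assume that $\langle Yw_0,w_0\rangle=0$ for all $Y\in\fh$. The space $I=\fh w_0$ is then isotropic, because $2\langle Yw_0,Y'w_0\rangle=\langle[Y,Y']w_0,w_0\rangle$. By complete reducibility there are $\bS$-stable decompositions
\[
\fh=\fs\oplus\fm,\qquad W=I\oplus W_0\oplus J,
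\]
with $J$ isotropic and $W_0=(I\oplus J)^\perp$. Thus $J^\perp=W_0\oplus J$ is a complement of $\fh w_0$. We write $b=b_I+b_0+b_J$ for the components of $b\in W$. Lemma~\ref{L:mixed} gives the Weil module $\omega_0$ and an $S$-equivariant map
\[
\ev:\omega\longrightarrow\omega_0,\qquad f\longmapsto f(0).
\]

Take dual bases of $I$ and $J$ and a basis of $W_0$. Rescale them by a common scalar so that the unit ball $L=L_I\oplus L_0\oplus L_J$ is large. Then $L^\perp=L_I'\oplus L_0'\oplus L_J'$, where $L_I'\subset L_I$ is the annihilator of $L_J$ in $I$, and $L_J'\subset L_J$ is the annihilator of $L_I$ in $J$. The lattice $L'_J$ is a ball. Functions in $\omega(b)$ are supported on $-b_I+L_I$, so
\begin{equation}\label{E:ev}
\ev(\omega(b))=0\qquad\text{if }|b_I|>1.
\end{equation}
Give $\fm$ the norm $|Y|=|Yw_0|$. Define a quadratic map $Q:W\to J$ by
\[
\langle Yw_0,Q(b)\rangle=\tfrac12\langle Yb,b\rangle\qquad(Y\in\fm).
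\]

Choose $\eta\in q^\Z$ so small that the following hold for all $Y\in\fm_{\leq\eta}$ and $b,b'\in W_{\leq\eta}$.
\begin{enumerate}[(i)]
\item The element $\exp Y$ is defined and acts on $W$ as an isometry, and
\[
|\exp(Y)(w_0+b)-(w_0+b)-Yw_0|\leq q^{-1}|Y|.
\]
\item We can write $w_0+b=\exp(Y')(w_0+n)$ with $Y'\in\fm$, $n\in J^\perp$ and $|Y'|,|n|\leq|b|$.
\item If $b,b'\in J^\perp$ and $h(w_0+b)=w_0+b'$ with $h\in H$, then $h\in S$.
\item The map $Y\mapsto S\exp Y$ is an open embedding of $\fm_{\leq\eta}$ in $S\backslash H$, and it pulls an invariant measure back to a Haar measure.
\item We have $|Q(b)-Q(b')|\leq q^{-1}|b-b'|$ and $\fm_{\leq1}\,b\subset2L^\perp$.
\end{enumerate}
Conditions (i) and (v) are Taylor estimates, and (iii) follows from Lemma~\ref{L:luna}(b). Condition (ii) is the inverse function theorem for $(Y,n)\mapsto\exp(Y)(w_0+n)$, whose differential at $0$ is an isometry. Condition (iv) holds because the invariant measure has a locally constant density in an analytic chart.

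Until the end of Section~\ref{S:maps}, the symbols $\|\cdot\|$, $\kappa$, $E$ and $\beta$ refer to the action of $\bS$ on $W$. Put
\[
\varepsilon=\eta\beta^{-1}\kappa^{-2},\qquad D=w_0+W_{\leq\varepsilon}.
\]
For $t\in F^\times$, put
\[
x=tw_0,\qquad r=\varepsilon|t|,\qquad r_1=\kappa^2r,\qquad r_2=\beta r_1=\eta|t|,\qquad B=\{b:\|b\|\leq r\}.
\]
We take $|t|$ so large that $r\geq\beta$ and that Lemma~\ref{L:generate}, applied to $\bS$, gives an $S$-equivariant projector $P$ onto $\omega[B]$ with kernel $\omega[W\setminus B]$. The set $B\cap W_{\leq r_2}$ is $t$ times a fixed compact open set, so we may also assume that it is a union of cosets of $L$. Then
\begin{equation}\label{E:pure}
\text{$P$ acts on $\omega(b)$ as $0$ or $1$ if $|b|\leq r_2$, and as $1$ if $|b|\leq r$.}
\end{equation}
By Lemma~\ref{L:short}, every element of $B$ has an $S$-translate in $W_{\leq\kappa r}$. Moreover, if $e$ is a step towards $s\in S$, then
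\begin{equation}\label{E:toward}
|sb|\leq\kappa r\quad\Longrightarrow\quad
\begin{cases}
|eb|\leq r_1&\text{if }|b|\leq r_1,\\
|eb|<|b|&\text{if }|b|>r_1,\\
r_1<|eb|<|b|&\text{if }|b|>r_2.
\end{cases}
\end{equation}

It is convenient to move the origin to $x$. For $h\in H$, $b\in W$ and $f\in\omega$, put
\[
h*b=h(x+b)-x,\qquad h*f=\rho(-x)\,h\,\rho(x)f.
\]
These actions agree with the original ones on $S$. They satisfy $h*\omega(C)=\omega(h*C)$, so \eqref{E:step} holds for them too. Let $[f]\in\omega_H$ be the class of $\rho(x)f$; then $[h*f]=[f]$.

After rescaling by $t$, conditions (i)--(iii) read as follows. For $Y\in\fm$ with $|Yx|\leq r_2$ and for $|b|\leq r_2$,
\begin{equation}\label{E:taylor}
|\exp(Y)*b-b-Yx|\leq q^{-1}|Yx|,\qquad\exp(Y)*\omega(b)=\omega(\exp(Y)*b).
\end{equation}
Every $b\in W_{\leq r_2}$ can be written as
\begin{equation}\label{E:coord}
b=\exp(Y)*n\qquad\text{with }Y\in\fm,\ n\in J^\perp\text{ and }|Yx|,|n|\leq|b|.
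\end{equation}
For $n,n'\in J^\perp\cap W_{\leq r_2}$ and $h\in H$,
\begin{equation}\label{E:inj}
h*n=n'\quad\Longrightarrow\quad h\in S.
\end{equation}
Applying \eqref{E:coord} to $b=h^{-1}*0$, and then \eqref{E:inj} and \eqref{E:taylor}, we obtain
\begin{equation}\label{E:near}
|h^{-1}*0|\leq r_2\quad\Longrightarrow\quad h\in S\exp Y\text{ for some }Y\in\fm\text{ with }|Yx|=|h^{-1}*0|.
\end{equation}
Finally, put $Q_t=t^{-1}Q$. By (v), $Q_t$ is $q^{-1}$-Lipschitz on $W_{\leq r_2}$.

\begin{lem}\label{L:formula}
Let $|t|$ be large enough. Let $|b|\leq r_2$, let $v\in L_I$, and let $Y\in\fm$ satisfy $Yx=v$. Then
\[
\exp(Y)*f=\psi(\langle v,Q_t(b)\rangle)\,\rho(v)f\qquad\text{for all }f\in\omega(b).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{L:small} to $w=x+b$ and $\rho(x)f\in\omega(w)$. We have $Yw=v+Yb$, and $Yb\in2L^\perp$ by (v). So $\rho(Yw)=\rho(v)\rho(Yb)$, and $\rho(Yb)$ acts on $\omega(w)$ by $\psi(\langle Yb,w\rangle)$. Since $\langle Yx,x\rangle=0$, the operator $\rho(v)$ commutes with $\rho(x)$, and
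\[
\langle Yb,w\rangle-\tfrac12\langle Yw,w\rangle=\tfrac12\langle Yb,b\rangle=\langle v,Q_t(b)\rangle.\qedhere
\]
\end{proof}

\subsection{Two vanishing lemmas}

The factorization in Proposition~\ref{P:descent} will be given by an integral over $S\backslash H$ and a sum over $J/L'_J$. The next two lemmas show that both are finite. Each is first checked inside $W_{\leq r_2}$ and then extended by taking steps.

\begin{lem}\label{L:van1}
Let $|b|\leq r_1$ and $f\in\omega(b)$. If $h\in H$ and $|h^{-1}*0|>r_1$, then $\ev P(h*f)=0$.
\end{lem}

\begin{proof}
Put $z=h^{-1}*0$. We argue by induction on $|z|$, for all $b$, $f$ and $h$ at once.

Suppose that $|z|\leq r_2$. Since $\ev P$ is $S$-equivariant, \eqref{E:near} allows us to assume that $h=\exp Y$ with $|Yx|=|z|$. By \eqref{E:taylor}, we have $h*f\in\omega(h*b)$, where $|h*b|\leq r_2$ and $|(h*b)_I|=|z|>1$. The claim follows from \eqref{E:pure} and \eqref{E:ev}.

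Suppose that $|z|>r_2$. If the cell $h*(b+L)$ does not meet $B$, then $P(h*f)=0$. Otherwise we move $b$ within its cell so that $h*b\in B$, and choose $s_1\in S$ with $|(s_1h)*b|\leq\kappa r$. By \eqref{E:coord}, write
\[
b=\exp(Y_1)*n_1,\qquad(s_1h)*b=\exp(Y_2)*n_2,
\]
with $|Y_1x|,|n_1|\leq r_1$ and $|Y_2x|,|n_2|\leq\kappa r$. By \eqref{E:inj}, the element
\[
s=\exp(-Y_2)\,s_1h\,\exp(Y_1)
\]
lies in $S$, and $sn_1=n_2$. Put $z'=\exp(-Y_1)*z$. Then $z'=\exp(-Y_1)z+\exp(-Y_1)*0$, so $|z'|=|z|$. Also $sz'=\exp(-Y_2)*0$, so $|sz'|\leq\kappa r$.

Let $e$ be a step towards $s$, and put $g=e\exp(-Y_1)$. Applying \eqref{E:toward} to $n_1$ and to $z'$ gives
\[
|g*b|\leq r_1,\qquad r_1<|g*z|<|z|.
\]
The operator norm of $g$ is at most $\beta\leq r_1$. By \eqref{E:step}, $g*f$ therefore lies in a sum of modules $\omega(b')$ with $|b'|\leq r_1$. Now $h*f=(hg^{-1})*(g*f)$ and $(hg^{-1})^{-1}*0=g*z$, so the induction hypothesis applies.
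\end{proof}

\begin{lem}\label{L:van2}
If $|b_I|,|b_0|\leq r_1<|b_J|$, then $[Pf]=0$ for all $f\in\omega(b)$.
\end{lem}

\begin{proof}
We argue by induction on $|b_J|=|b|$. Suppose that $|b|\leq r_2$. By Lemma~\ref{L:formula}, for each $v\in L_I'$ some element of $H$ acts on $\omega(b)$, through $*$, by the scalar $\psi(\langle v,b_J+Q_t(b)\rangle)$. Since $|b_J+Q_t(b)|=|b|>1$, this scalar differs from $1$ for some $v$. Hence $[f]=0$, and $[Pf]=0$ by \eqref{E:pure}.

Suppose that $|b|>r_2$. If $b+L$ does not meet $B$, then $Pf=0$. Otherwise we may assume that $b\in B$. Choose $s\in S$ with $|sb|\leq\kappa r$, and a step $e$ towards $s$. Since $S$ preserves the three summands of $W$, we can apply \eqref{E:toward} to each component of $b$. As $\beta\leq r_1$, we obtain
\[
|eb'_I|,|eb'_0|\leq r_1<|eb'_J|<|b_J|\qquad\text{for all }b'\in b+L.
\]
By \eqref{E:step} and induction, $[Pf]=[Pef]=0$.
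\end{proof}

\subsection{Proof of Proposition~\ref{P:descent}}\label{S:maps}

Put $\omega'=\rho(-x)\omega^t$. For the action $*$, this module is generated by the $\omega(b)$ with $|b|\leq r$. We shall construct linear maps
\[
\omega'\xrightarrow{\ \Phi\ }(\omega_0)_S\xrightarrow{\ \Psi\ }\omega_H
\]
such that $\Phi$ is invariant under $*$ and $\Psi\Phi(f)=[f]$. Together with Lemma~\ref{L:moment}, this will prove the proposition. We write $\overline\phi$ for the class of $\phi\in\omega_0$ in $(\omega_0)_S$.

Normalize the invariant measure on $S\backslash H$ so that $\{S\exp Y:Y\in\fm,\ Yx\in L_I\}$ has volume $1$. By (iv) and invariance, every compact open set then has volume in $\Z[1/p]$. Define
\[
\Phi(f)=\int_{S\backslash H}\overline{\ev P(h*f)}\,dh\qquad(f\in\omega').
\]
The integrand is left $S$-invariant and locally constant. If $f\in\omega(b)$ with $|b|\leq r$, then by Lemma~\ref{L:van1} and \eqref{E:near} it is supported on the compact set $\{S\exp Y:Y\in\fm,\ |Yx|\leq r_1\}$. Hence $\Phi$ is defined on all of $\omega'$ and is invariant.

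To define $\Psi$, normalize the Haar measure of $I$ by $\vol(L_I)=1$. For a lattice $\Lambda\subset I$, put $\delta_\Lambda=\vol(\Lambda)^{-1}\mathbf 1_\Lambda$. For $y\in J$ and $\phi\in\omega_0$, define $f_{y,\phi}\in\omega$ by
\[
f_{y,\phi}(v)=\mathbf 1_{L_I}(v)\,\psi(\langle v,y\rangle)\,\phi.
\]
It depends on $y$ only modulo $L'_J$. Write $\omega_0(u)=\omega_0(u+L_0)$ for $u\in W_0$. If $\phi\in\omega_0(u)$, then $f_{y,\phi}\in\omega(u+y)$. Fourier expansion on $L_I$ shows that $\omega(u+y)$ is spanned by the $f_{y',\phi}$ with $y'\in y+L_J$ and $\phi\in\omega_0(u)$. It also gives
\begin{equation}\label{E:fourier}
\delta_\Lambda\otimes\phi=\sum_{y\in\Lambda'/L'_J}f_{y,\phi}\qquad(\Lambda\subset L_I),
\end{equation}
where $\Lambda'$ is the annihilator of $\Lambda$ in $J$.

\begin{lem}\label{L:psi}
For each $\phi\in\omega_0$, the class $[P(\delta_\Lambda\otimes\phi)]$ takes the same value for all sufficiently small $\Lambda$. This value depends only on $\overline\phi$, and we denote it by $\Psi(\overline\phi)$. If $\phi\in\omega_0(u)$ with $|u|\leq r_1$, then
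\begin{equation}\label{E:psi}
\Psi(\overline\phi)=\sum_{y\in J_{\leq r_1}/L'_J}[Pf_{y,\phi}].
\end{equation}
\end{lem}

\begin{proof}
The group $S$ preserves the Haar measure of $I\simeq\fh/\fs$, so $s(\delta_\Lambda\otimes\phi)=\delta_{s\Lambda}\otimes s\phi$. The vectors $\phi$ for which the class stabilizes therefore form an $S$-submodule, on which the stable value is $S$-invariant. We show by induction on $|u|$ that this submodule contains $\omega_0(u)$.

For $|u|\leq r_1$, both this claim and \eqref{E:psi} follow from \eqref{E:fourier} and Lemma~\ref{L:van2}. Let $|u|>r_1$ and $\phi\in\omega_0(u)$. If $I+(u+L_0)+J$ does not meet $B$, then $P$ kills every $f_{y,\phi}$. Otherwise, after moving $u$ within $u+L_0$, there is $s\in S$ with $|su|\leq\kappa r$. Let $e$ be a step towards $s$. By \eqref{E:toward} and \eqref{E:step}, the vector $e\phi$ lies in a sum of modules $\omega_0(u')$ with $|u'|<|u|$, which completes the induction.
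\end{proof}

\begin{lem}
We have $\Psi\Phi(f)=[f]$ for all $f\in\omega'$.
\end{lem}

\begin{proof}
Both sides are invariant under $*$. By \eqref{E:coord} and \eqref{E:taylor}, it suffices to treat $f\in\omega(n)$ with $n\in J^\perp$ and $|n|\leq r$. We may thus take $f=f_{y,\phi}$ with $\phi\in\omega_0(u)$ and $|u|,|y|\leq r$.

For $y'\in J_{\leq r_1}$, put $\gamma(y')=y'+Q_t(u+y')$. If $Y\in\fm$ and $v=Yx\in L_I$, Lemma~\ref{L:formula} gives
\begin{equation}\label{E:eigen}
\exp(Y)*f_{y',\phi}=\psi(\langle v,\gamma(y')\rangle)\,f_{y',\phi}.
\end{equation}
Hence $[f_{y',\phi}]=0$ unless $\gamma(y')\in L'_J$. By \eqref{E:pure}, the same is true of $[Pf_{y',\phi}]$.

We now compute $\Phi(f)$. Let $Y\in\fm$ with $|Yx|\leq r_1$. By \eqref{E:taylor}, the vector $\exp(Y)*(u+y)$ has norm at most $r_1$, and its $I$-component has norm $|Yx|$. By \eqref{E:pure} and \eqref{E:ev}, only the $Y$ with $Yx\in L_I$ contribute to the integral. Since $Pf=f$ and $\ev f=\phi$, formula \eqref{E:eigen} gives
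\[
\Phi(f)=\Big(\int_{L_I}\psi(\langle v,\gamma(y)\rangle)\,dv\Big)\,\overline\phi.
\]

If $\gamma(y)\notin L'_J$, then $\Phi(f)$ and $[f]$ both vanish. If $\gamma(y)\in L'_J$, then $\Phi(f)=\overline\phi$. The map $\gamma$ is an isometry, since $Q_t$ is $q^{-1}$-Lipschitz, and $L'_J$ is a ball. So $y+L'_J$ is the only coset in $J_{\leq r_1}$ on which $\gamma$ takes values in $L'_J$. The sum \eqref{E:psi} reduces to the single term $[Pf_{y,\phi}]=[f]$.
\end{proof}

This completes the proof of Proposition~\ref{P:descent}.

\subsection{Proof of Proposition~\ref{P:key}}

We must show that $\omega_H$ is bounded. By induction on the dimension and the number of components, we may assume this for all Weil modules for proper reductive subgroups of $\bH$.

The subspace $W^{\bH}$ is nondegenerate. Choose a polarization $W^{\bH}=I\oplus J$. Lemma~\ref{L:mixed} writes $\omega$ as the tensor product of the free module $\Cc(I,A)$, on which $H$ acts trivially, with a Weil module attached to $(W^{\bH})^\perp$. So we may assume that $W^{\bH}=0$.

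The symbols $\|\cdot\|$, $\kappa$ and $r_0$ now refer to the action of $\bH$ on $W$, for one fixed norm with large unit ball $L$. The set
\[
Z=\{w:q^{-1}<\|w\|\leq1\}
\]
is $H$-stable, open and closed. By Lemma~\ref{L:short}(a), the compact set $Z\cap W_{\leq\kappa^2}$ meets each of its orbits.

Let $w_0\in Z$ be semisimple. Since $w_0\neq0$, its stabilizer $\bS$ is a proper subgroup. Let $D$ be given by Proposition~\ref{P:descent}. In Lemma~\ref{L:luna}(b), shrink $U$ by requiring the $\bS$-invariants of positive degree to be small. By Lemma~\ref{L:short}(a) for $\bS$, this yields an $H$-stable open and closed neighbourhood of $w_0$ contained in $HD$. By Lemma~\ref{L:luna}(a) these neighbourhoods cover $Z$, and by compactness finitely many suffice. We obtain a partition
\[
Z=Z_1\sqcup\dots\sqcup Z_m,\qquad Z_j\subset HD_j,
\]
into $H$-stable open and closed sets. Here $D_j$ comes from a semisimple point $w_j$, with stabilizer $\bS_j\neq\bH$ and with a Weil module $\omega_j$ for $\bS_j$ as in Proposition~\ref{P:descent}.

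The set $K_j=Z_j\cap W_{\leq\kappa^2}$ is compact and open, so it is covered by finitely many translates $gD_j$ with $g\in H$. Put $t_n=\varpi^{-n}$, and let $\omega_{j,n}$ be the $H$-submodule generated by the $\omega(w)$ with $w\in t_nK_j$. Choose $n_0$ with $q^{n_0}\geq r_0$ such that, for all $j$ and all $n>n_0$:
\begin{itemize}
\item Proposition~\ref{P:descent} applies to $w_j$ and $t_n$;
\item $t_nK_j$ is a union of cosets of $L$;
\item $t_nD_j$ is a union of cosets of $g^{-1}L$, for each of the finitely many $g$ above.
\end{itemize}
The second condition gives $\omega_{j,n}\subset\omega[t_nZ_j]$. The third, with \eqref{E:step} for $g^{-1}$, shows that $\omega_{j,n}$ is contained in the module $\omega^{t_n}$ attached to $w_j$.

Let $\omega^\flat$ be the $H$-submodule generated by those $\omega(w)$ of Lemma~\ref{L:generate} for which $\|w\|\leq q^{n_0}$. Only finitely many cells occur here, and they all lie in $\{\|\cdot\|\leq q^{n_0}\}$. In particular $(\omega^\flat)_H$ is finitely generated. Every other generator in that lemma has $w\in t_nK_j$ for some $j$ and some $n>n_0$. The sets $\{\|\cdot\|\leq q^{n_0}\}$ and $t_nZ_j$, for $n>n_0$, are pairwise disjoint. By Lemma~\ref{L:cells}(d),
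\[
\omega=\omega^\flat\oplus\bigoplus_{j=1}^m\bigoplus_{n>n_0}\omega_{j,n}.
\]

Thus the map $(\omega_{j,n})_H\to\omega_H$ is split injective. By Proposition~\ref{P:descent} it factors through $(\omega_j)_{S_j}$, so $(\omega_{j,n})_H$ is a direct summand of $(\omega_j)_{S_j}$. These $m$ modules are bounded by induction. Hence $\omega_H$ is bounded.\qed

\section{Invariant distributions modulo $\ell$}

We now pass from linear to affine actions, prove the two theorems of the introduction, and show by an example that Theorem~\ref{T:free} fails for general algebraic actions.

\subsection{Proof of Theorem~\ref{T:free}}

We prove a more general statement, which allows a twist by a Weil module. Taking $W=0$, it covers twists by smooth characters $H\to A^\times$.

\begin{theo}\label{T:bounded}
Let a reductive group $\bH$ act on a smooth affine variety $\bX$, and let $\omega$ be a Weil module for $\bH$. Then $(\Cc(X,A)\otimes_A\omega)_H$ is bounded.
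\end{theo}

\begin{proof}
By Lemma~\ref{L:luna}(a), the open and closed sets of Lemma~\ref{L:luna}(b) cover $X$. Take a countable subcover and make it disjoint. Then $X$ is a disjoint union of open sets $H\times_{S_x}U$, where $x$ is semisimple and $U$ is an $S_x$-stable open and closed subset of $V_x$.

The module $\Cc(H\times_{S_x}U,A)\otimes\omega$ is compactly induced from the $S_x$-module $\Cc(U,A)\otimes\omega$. Both groups are unimodular and have open pro-$p$ subgroups, so integration over $S_x\backslash H$ identifies its $H$-coinvariants with $(\Cc(U,A)\otimes\omega)_{S_x}$. This is a direct summand of
\[
(\Cc(V_x,A)\otimes\omega)_{S_x},
\]
which is bounded by Proposition~\ref{P:key}. By Lemma~\ref{L:luna}(c), only finitely many such modules occur up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
Put $M=\Cc(X,\Z[1/p])_H$. By Theorem~\ref{T:bounded}, the module $M\otimes A_0$ embeds in a direct sum of copies of a finitely generated $A_0$-module $M_1$. Since $A_0$ is noetherian and $A_0\otimes\Q$ is a field, $M_1[1/N]$ is free over $A_0[1/N]$ for some positive multiple $N$ of $p$. As $A_0$ is free over $\Z[1/p]$, it follows that $M[1/N]$ embeds in a free module over the principal ideal domain $\Z[1/N]$. Hence it is free.

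For a $\Z[1/N]$-algebra $R$, the invariant $R$-valued distributions are the additive maps $M[1/N]\to R$. These lift along any surjection of $\Z[1/N]$-algebras.
\end{proof}

\begin{cor}\label{C:vanish}
Let $N$ be as in Theorem~\ref{T:free}. If $f\in\Cc(X,\Z)$ is killed by every complex $H$-invariant distribution, then it is killed by every $H$-invariant distribution with values in a $\Z[1/N]$-algebra.
\end{cor}

\begin{proof}
The coordinate functions of a basis of $M[1/N]$ define complex invariant distributions. So the class of $f$ in $M[1/N]$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{T:transfer}}

Let $N$ be the product of the integers given by Theorem~\ref{T:free} for two actions on $\bG$: that of $\bH\times\bH$ by translations, and that of $\bG$ by conjugation. Fix a Haar measure on $G$ that gives volume $1$ to an open pro-$p$ subgroup. It takes values in $\Z[1/p]$, and it is preserved by continuous involutions and anti-involutions. Irreducible smooth $R$-representations of $G$ are admissible and satisfy Schur's lemma, and their trace characters are linearly independent \cite[II.2.8 and I.6]{Vig96}.

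(a) Apply Corollary~\ref{C:vanish} to the functions $f-f\circ\sigma$ with $f\in\Cc(G,\Z)$. It shows that $\sigma$ fixes every $R$-valued $H$-bi-invariant distribution. The inequality now follows by the argument of Gelfand and Kazhdan \cite{GK}, which we recall.

Let $\lambda$ and $\lambda'$ be nonzero $H$-invariant linear forms on $\pi$ and $\pi^\vee$. The maps $f\mapsto f\lambda$ and $f\mapsto f\lambda'$ are $G$-equivariant surjections from $\Cc(G,R)$ onto $\pi^\vee$ and $\pi$. The distribution $T(f)=\lambda(f\lambda')$ is $H$-bi-invariant. Put $\check f(g)=f(g^{-1})$ and $f^\tau(g)=f(\sigma(g)^{-1})$, and write $\star$ for convolution. Since $\sigma$ fixes $T$,
\[
\langle f_1\lambda,f_2\lambda'\rangle=T(\check f_1\star f_2)=T\big((f_2\circ\sigma)\star f_1^\tau\big)=\langle f_2^\tau\lambda,f_1^\tau\lambda'\rangle.
\]
Thus $f\lambda=0$ if and only if $f^\tau\lambda'=0$. The kernel of $f\mapsto f\lambda$ is therefore independent of $\lambda$, and Schur's lemma shows that $\lambda$ is unique up to a scalar. The same holds for $\lambda'$.

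(b) Put $\iota(g)=\theta(g)^{-1}$. For an irreducible $\pi$ over $\C$ or over $R$, we have
\[
\tr\pi(f\circ\iota)=\tr(\pi^\vee\circ\theta)(f).
\]
Let $f\in\Cc(G,\Z)$. By hypothesis, $f-f\circ\iota$ has trace zero in every irreducible complex representation. Kazhdan's density theorem \cite[Theorem 0]{Kaz} says that such a function is killed by every complex conjugation-invariant distribution. By Corollary~\ref{C:vanish}, it has trace zero in every irreducible $R$-representation $\pi$. So $\pi$ and $\pi^\vee\circ\theta$ have the same character, and they are isomorphic.

(c) By (b) and $\theta(H)=H$, the two factors in (a) are equal.\qed

\subsection{An action with unbounded torsion}\label{S:example}

Take $\mathbb P^1\times\mathbb G_m\times\mathbb G_m$ with coordinates $(y,z,t)$, and identify $(0,z,t)$ with $(\infty,tz,t)$. The result is a variety $\bX_0$, namely a $\mathbb G_m$-torsor over the product of a nodal cubic with $\mathbb G_m$. Let $\bH=\mathbb G_m\times(\mathbb G_m\ltimes\mathbb G_a)$ act on $\bX=\bX_0\times\mathbb A^1$ by
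\[
(a,b,c)\cdot(y,z,t,x)=(ay,\,bz,\,t,\,bx+c).
\]

\begin{prop}
For this action, $\Cc(X,\Z[1/p])_H$ has nonzero $\ell$-torsion for every prime $\ell\nmid p(q-1)$.
\end{prop}

\begin{proof}
Choose $k\geq1$ with $q^k\equiv1\pmod\ell$. Inside the set $\{|t|=q^k,\ |x|\leq1\}$, let $\phi_0$, $\phi_k$ and $\phi$ be the characteristic functions of
\[
\{|y|=|z|=1\},\qquad\{|y|=1,\ |z|=q^k\},\qquad\{|y|\leq1,\ |z|=1\}\cup\{|y|>1,\ |z|=q^k\},
\]
where $|\infty|>1$. All three descend to elements of $\Cc(X,\Z)$. The difference between $\phi$ and its translate by $(\varpi,1,0)$ is $\phi_0-\phi_k$. Acting by $b=\varpi^k$ and then by translations in $x$, we see that $\phi_k$ and $q^{-k}\phi_0$ have the same class in the coinvariants. So the class of $\phi_0$ is killed by $q^k-1$.

Give $\fo$ and $1+\varpi\fo$ volume $1$ in $F$ and $F^\times$. For $f\in\Cc(X,\mathbb F_\ell)$, put
\[
\bar f(y)=\int f(y,z,\varpi^{-k},x)\,|z|^{-1}\,d^\times z\,dx.
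\]
This is a locally constant function on $\mathbb P^1(F)$, and it does not change when $f$ is translated by an element $(1,b,c)$. The gluing gives $\bar f(\infty)=q^{-k}\bar f(0)=\bar f(0)$. Therefore
\[
T(f)=\int_{F^\times}\big(\bar f(y)-\bar f(0)\big)\,d^\times y
\]
is a well-defined $H$-invariant distribution with values in $\mathbb F_\ell$. Since $T(\phi_0)=(q-1)^2\neq0$, the order of the class of $\phi_0$ is divisible by $\ell$.
\end{proof}

\end{document}
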